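# The Galois groups of Schubert problems on flag manifolds

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The Galois group of an enumerative problem goes back to Jordan, and Harris [Ha] studied it as the monodromy group of the solutions. For Schubert problems the subject began with Vakil [Va]. He gave a criterion for the group to contain the alternating group, and he described Derksen's example in which it does not. The question of which groups occur is known as the inverse Galois problem for Schubert calculus [MSW, SY]. In this note we show that not every finite group occurs. On every manifold of flags in a vector space, and in every degree of quantum Schubert calculus, the Galois group is generated by involutions.

Let $X$ be a manifold of partial or complete flags in an $n$-dimensional vector space $V$, and let $\mathrm{Fl}$ be the manifold of complete flags. Each $F\in \mathrm{Fl}$ divides $X$ into Schubert cells $\Omega_w(F)$, and we write $|w|$ for the codimension of such a cell. A *Schubert problem* consists of a curve class $d$ and cells $w_1,\dots,w_m$, with $m\ge3$, such that
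$$|w_1|+\dots+|w_m|=\dim X+c_1(X)\cdot d. \tag{0.1}$$
An *instance* is a choice of distinct points $p_1,\dots,p_m\in\mathbf A^1\subset \mathbf P^1$ and of flags $F_1,\dots,F_m$. Its *solutions* are the morphisms $f:\mathbf P^1\to X$ of class $d$ with $f(p_i)\in\Omega_{w_i}(F_i)$ for all $i$. The problems with $d=0$ are those of classical Schubert calculus.

A general complex instance has a finite number $N$ of solutions. This is a Gromov–Witten invariant with fixed marked points, and a structure constant of quantum cohomology when $m=3$. The monodromy group $\mathcal G\subseteq S_N$ of the solutions is the *Galois group* of the problem. If the instance is real, complex conjugation also permutes the solutions.

**Theorem 0.1.** *For every Schubert problem on $X$ the following hold.*

1. *The field generated by the solutions of the generic instance over $\mathbf Q$ is a regular extension of $\mathbf Q$. In particular, complex conjugation acts on the solutions of a general real instance by an element of $\mathcal G$.*
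2. *These elements and their conjugates generate $\mathcal G$. In particular, $\mathcal G$ is generated by involutions.*

**Corollary 0.2.** *Every abelian quotient of $\mathcal G$ is an elementary abelian $2$-group. None of the following is isomorphic to the Galois group of a Schubert problem on $X$, or to a quotient of one: a nontrivial group of odd order; a cyclic group of order at least $3$; a generalized quaternion group; the group $A_4$; the group $\mathrm{AGL}_1(\mathbf F_q)$ with $q\ge4$; the group $\mathrm{SL}_2(\mathbf F_q)$ with $q$ odd.*

**Corollary 0.3.** *A Schubert problem on $X$ with three solutions has Galois group $S_3$, and it has a real instance with three distinct real solutions.*

**Remark.** The theorem falls short of a classification of the groups that occur. For example, it does not exclude $A_N$ for $N\ge5$. We also prove nothing for flag varieties of other Lie types, because Lemma 2.2 depends on the Jordan normal form.

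The proof runs as follows. Solutions can collide or escape only at an instance that carries a nonzero nilpotent Higgs field. We stratify the nilpotent Higgs fields by their kernel filtrations. The strata are smooth over $\mathbf Z$, and their dimension shows that a general instance carries no such field in any characteristic. Minkowski's theorem then gives (1).

The main step is to degenerate a Higgs field, without leaving its stratum, to one on a direct sum of line bundles. This puts a smooth real point on every component of every stratum, so real points are dense in every branch divisor. Now divide the Galois closure by the subgroup generated by the complex conjugations. The resulting cover has only real points over real instances, so it cannot branch along a divisor with dense real points. It is therefore trivial, which gives (2).

The earlier results known to us concern particular families of problems or small manifolds. Schubert problems of lines have Galois groups containing the alternating group [BMS]. Double transitivity is known for further families on Grassmannians [SW], and the groups that arise on $\mathrm{Gr}(4,9)$ are classified in [MSW]. Examples on flag manifolds with small groups appear in [RSSS]. We know of no earlier restriction on the abstract group that holds for all flag manifolds.

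Several ingredients are borrowed. Lemma 1.1 is the general position argument for rational curves in homogeneous varieties, which Li and Tian [LT] carried out in arbitrary characteristic. Lemma 2.1 is Laumon's computation for the global nilpotent cone [La], with parabolic structure added. We use generic transversality in positive characteristic and prove it along the way. For $d=0$ it is a theorem of Hodges and Yin [HY, Theorem 1.3], and on Grassmannians it goes back to Belkale and Vakil (see [Va]). The principle that a map with only real preimages of real points is unramified at smooth real points is taken from Kummer and Shamovich [KS].

In §1 we find an open set of instances over which the solutions form an étale cover. In §2 we study its complement. The theorem and its corollaries are proved in §3.

## 1. The cover defined by a Schubert problem

We work over $\mathbf Z$, and $k$ denotes an arbitrary algebraically closed field. Let $C\subset \mathbf A^m$ be the scheme of $m$-tuples of distinct points, and let
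$$B=C\times \mathrm{Fl}^m$$
be the scheme of instances. We write $D=p_1+\dots+p_m$, and $\omega$ for the canonical sheaf of $\mathbf P^1$. For a complete flag $F$, we let $\mathfrak n(F)$ be the space of endomorphisms that send each member of $F$ into the preceding one.

For any $d$ and any $w=(w_1,\dots,w_m)$, whether or not (0.1) holds, put
$$Y(d,w)=\{(f,p,F)\in \mathrm{Mor}_d(\mathbf P^1,X)\times B\mid f(p_i)\in\Omega_{w_i}(F_i)\text{ for all }i\}.$$
Since $T_X$ is globally generated, $\mathrm{Mor}_d(\mathbf P^1,X)$ is smooth over $\mathbf Z$ of relative dimension $\dim X+c_1(X)\cdot d$. For fixed $(f,p)$, the flag $F_i$ ranges over a smooth subvariety of $\mathrm{Fl}$ of codimension $|w_i|$, and these subvarieties form a fibre bundle. Hence $Y(d,w)$ is smooth over $\mathbf Z$. When (0.1) holds, it has the same relative dimension as $B$.

We now fix a Schubert problem and write $Y=Y(d,w)$. Let $\overline M$ be the stack of $m$-pointed stable maps to $X$ of genus zero and class $d$. It is proper over $\mathbf Z$ and has finite stabilizers [AO].

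A point of $\overline M\times_{\overline M_{0,m}}C$ is a stable map whose domain has a distinguished component identified with $\mathbf P^1$. Its $i$-th marked point is either $p_i$ or a point on a tree of rational curves attached at $p_i$. Let
$$\overline Y\subseteq(\overline M\times_{\overline M_{0,m}}C)\times \mathrm{Fl}^m$$
be the closed substack on which the $i$-th marked point maps to the closure of $\Omega_{w_i}(F_i)$ for every $i$. It is proper over $B$ and contains $Y$ as an open substack.

**Lemma 1.1.** *The image of $\overline Y_k\setminus Y_k$ is not dense in $B_k$.*

*Proof.* We have $H^1(f^*T_X)=0$ for every stable map $f$ of genus zero. So $\overline M_k$ is smooth over the stack of prestable curves. It has pure dimension $\dim X+c_1(X)\cdot d+m-3$, and the maps with reducible domain form a substack of smaller dimension.

The morphism $C\to\overline M_{0,m}$ is smooth of relative dimension $3$. For a fixed stable map, the $i$-th closed condition has codimension $|w_i|$ in $\mathrm{Fl}$, and the locus where the corresponding open condition fails has larger codimension. By (0.1), we obtain $\dim(\overline Y_k\setminus Y_k)<\dim B_k$. ∎

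A *Higgs field* of an instance $(p,F)$ is a section $\varphi$ of $\mathrm{End}(V)\otimes\omega(D)$ whose residue at each $p_i$ lies in $\mathfrak n(F_i)$. Thus
$$\varphi=\sum_{i=1}^m\frac{A_i\,dz}{z-p_i},\qquad A_i\in\mathfrak n(F_i),\qquad \sum_{i=1}^m A_i=0.$$
We call $\varphi$ *nilpotent* if $\varphi/dz$ is a nilpotent matrix over $k(z)$.

Let $W\subseteq B$ be the set of instances that have a nonzero nilpotent Higgs field. The conditions on $(A_1,\dots,A_m)$ are closed and homogeneous, so $W$ is closed. We put $U=B\setminus W$.

**Lemma 1.2.** *For arbitrary $d'$ and $w'$, the projection $Y(d',w')\to B$ is smooth at every point over $U$.*

*Proof.* Both schemes are smooth over $\mathbf Z$. So it suffices to show that the differential is surjective at each $k$-point $(f,p,F)$ over $U$. Let $N_i$ be the normal space of $\Omega_{w'_i}(F_i)$ at $f(p_i)$. The differential is surjective provided that
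$$H^0(f^*T_X)\longrightarrow\bigoplus_i N_i$$
is surjective. Let $\mathcal T$ be the kernel of the map of sheaves $f^*T_X\to\bigoplus N_i$. It is enough to prove that $H^1(\mathcal T)=0$.

The trace form on $\mathrm{End}(V)$ is nondegenerate in every characteristic. It identifies $T_x^*X$ with the space of endomorphisms that send each member of the flag $x$ into the preceding one. The tangent space of $\Omega_{w_i'}(F_i)$ at $x$ is the image of the Borel subalgebra of $F_i$, whose orthogonal complement is $\mathfrak n(F_i)$. Hence
$$N_i^*=T^*_{f(p_i)}X\cap\mathfrak n(F_i).$$
By Serre duality, $H^1(\mathcal T)^*$ is the space of sections of $f^*T_X^*\otimes\omega(D)$ whose residue at each $p_i$ lies in $N_i^*$. Such a section is a nilpotent Higgs field of $(p,F)$, so it is zero. ∎

**Proposition 1.3.** *The projection $Y\to B$ is finite and étale over $U$.*

*Proof.* It is étale over $U$ by Lemma 1.2 and (0.1). It remains to show that $\overline Y\setminus Y$ has no point over $U$.

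Suppose that $(f,p,F)$ is such a point, defined over $k$. Let $f_0$ be the restriction of $f$ to the distinguished component, and let $d'$ be its class. Define $w_i'$ by the condition $f_0(p_i)\in\Omega_{w_i'}(F_i)$. By Lemma 1.2, the image of $Y(d',w')_k$ is dense in $B_k$.

Let $(f',p',F')$ be any $k$-point of $Y(d',w')$. The pairs $(f_0(p_i),F_i)$ and $(f'(p_i'),F_i')$ have the same relative position, so some $g_i\in\mathrm{GL}(V)$ carries the first to the second. If the domain of $f$ has a tree attached at $p_i$, translate it by $g_i$ and attach it to $f'$ at $p_i'$. Attach suitable translates of the remaining trees at distinct points other than the $p_i'$.

The result is a point of $\overline Y$ over $(p',F')$. It does not lie in $Y$, because either its domain is reducible or $w'\ne w$. Thus $\overline Y_k\setminus Y_k$ has dense image in $B_k$, contrary to Lemma 1.1. ∎

## 2. Nilpotent Higgs fields

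To study $W$ we must allow Higgs fields on nontrivial bundles. Let $\mathcal S$ be the algebraic stack over $\mathbf Z$ that classifies the following data.

1. A point $p\in C$, and a vector bundle $E$ of rank $n$ on $\mathbf P^1$ with a filtration by subbundles $0=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_r=E$.
2. A complete flag $F_i$ in each fibre $E|_{p_i}$. In a family, its relative position to $K_\bullet|_{p_i}$ is required to be locally constant, in the sense that the two filtrations locally have a common adapted basis.
3. A map $\varphi:E\to E\otimes\omega(D)$ with $\varphi(K_j)\subseteq K_{j-1}\otimes\omega(D)$ and $\mathrm{Res}_{p_i}\varphi\in\mathfrak n(F_i)$, such that the induced maps
$$K_{j+1}/K_j\longrightarrow (K_j/K_{j-1})\otimes\omega(D),\qquad 1\le j<r, \tag{2.1}$$
are injective at the generic point of each fibre $\mathbf P^1$.

Over a field, the last condition says that $K_j=\ker\varphi^j$. The stack $\mathcal S$ is a countable union of open substacks of finite type.

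**Lemma 2.1.** *The morphism $\mathcal S\to C$ is smooth of relative dimension $m\binom n2-n^2$.*

*Proof.* Fix a $k$-point of $\mathcal S$. We use four subsheaves of $\mathcal End(E)$:

- $\mathcal E$ consists of the endomorphisms whose value at each $p_i$ preserves $F_i$;
- $\mathcal E'$ consists of those whose value at each $p_i$ lies in $\mathfrak n(F_i)$;
- $\mathcal P\subseteq\mathcal E$ consists of those that preserve each $K_j$;
- $\mathcal U\subseteq\mathcal E'$ consists of those that send each $K_j$ into $K_{j-1}$.

The data (1) and (2) are locally trivial on $\mathbf P^1$, and their sheaf of infinitesimal automorphisms is $\mathcal P$. The field $\varphi$ is a section of $\mathcal U\otimes\omega(D)$, subject to an open condition. So the deformations relative to $C$ are governed by the complex
$$\mathcal C=\bigl[\,\mathcal P\longrightarrow\mathcal U\otimes\omega(D)\,\bigr],\qquad x\longmapsto x\varphi-\varphi x,$$
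placed in degrees $0$ and $1$. The obstructions lie in $\mathbb H^2(\mathcal C)$, which is $H^1$ of the cokernel of this map.

We claim that the map is surjective over $k(z)$. It suffices to check this on the associated graded spaces for $K_\bullet$. Let $G_j$ be the generic fibre of $K_j/K_{j-1}$, with $G_j=0$ for $j\le 0$. Let $\psi_j:G_j\to G_{j-1}$ be induced by $\varphi/dz$. Given $a\ge0$ and maps $u_j:G_j\to G_{j-a-1}$, we must solve
$$x_{j-1}\psi_j-\psi_{j-a}\,x_j=u_j,\qquad 2\le j\le r,$$
for maps $x_j:G_j\to G_{j-a}$. Take $x_r=0$. Since each $\psi_j$ with $j\ge2$ is injective, we can find $x_{r-1},\dots,x_1$ in turn.

The cokernel is therefore a torsion sheaf, and $\mathbb H^2(\mathcal C)=0$. Hence $\mathcal S\to C$ is smooth, of relative dimension $-\chi(\mathcal P)+\chi(\mathcal U\otimes\omega(D))$.

The trace form identifies $\mathcal E^\vee$ with $\mathcal E'(D)$. The subsheaf $\mathcal P$ is saturated in $\mathcal E$, and its annihilator is $\mathcal U(D)$. By Serre duality,
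$$\chi(\mathcal U\otimes\omega(D))=-\chi(\mathcal E/\mathcal P).$$
So the relative dimension is $-\chi(\mathcal E)=m\binom n2-n^2$. ∎

We now come to the main lemma.

**Lemma 2.2.** *Every connected component of $\mathcal S_{\mathbf C}$ contains a point defined over $\mathbf Q$.*

*Proof.* Let $(p,E,K_\bullet,F,\varphi)$ be a complex point, and put $\psi=\varphi/dz$. Choose a Jordan basis $\{e_{c,j}\}$ of the generic fibre of $E$. Here $c\in\{1,\dots,n\}$ labels the Jordan blocks, and
$$\psi e_{c,1}=0,\qquad \psi e_{c,j}=e_{c,j-1}\quad(j\ge2).$$
Give $e_{c,j}$ the weight $nj+c$. These weights are distinct. For $\nu\in\mathbf Z$, let $E_\nu\subseteq E$ be the subbundle whose generic fibre is spanned by the basis vectors of weight at most $\nu$. Then
$$K_j=E_{nj+n},\qquad \varphi(E_\nu)\subseteq E_{\nu-n}\otimes\omega(D). \tag{2.2}$$

Consider the Rees bundle
$$\widetilde E=\bigoplus_\nu E_\nu\,t^\nu\subset E[t,t^{-1}]$$
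on $\mathbf P^1\times\mathbf A^1$. By (2.2), $t^{-n}\varphi$ defines a map $\widetilde\varphi:\widetilde E\to\widetilde E\otimes\omega(D)$. Put
$$\widetilde K_j=\bigoplus_\nu(K_j\cap E_\nu)\,t^\nu,\qquad \widetilde F_{i,a}=\bigoplus_\nu(F_{i,a}\cap E_\nu|_{p_i})\,t^\nu,$$
where $F_{i,a}$ is the $a$-th member of $F_i$.

The $\widetilde K_j$ are subbundles because $E_\bullet$ refines $K_\bullet$. Choose a basis of $E|_{p_i}$ adapted to both $E_\bullet|_{p_i}$ and $F_i$. Multiplying its vectors by the appropriate powers of $t$ gives a basis of $\widetilde E|_{p_i\times\mathbf A^1}$ adapted to both $\widetilde K_\bullet$ and $\widetilde F_i$. So condition (2) holds. The residue condition and the inclusions in (3) hold for $t\ne0$, and hence for all $t$.

At $t=0$ the bundle is the direct sum of the line bundles $L_{c,j}=E_{nj+c}/E_{nj+c-1}$. Each flag $\widetilde F_i$ becomes a coordinate flag for this decomposition. The only components of $\widetilde\varphi$ are the maps
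$$L_{c,j}\longrightarrow L_{c,j-1}\otimes\omega(D),\qquad j\ge2, \tag{2.3}$$
and all of them are nonzero. So the maps (2.1) remain generically injective at $t=0$. We have constructed a morphism $\mathbf A^1\to\mathcal S_{\mathbf C}$ that joins the given point, at $t=1$, to a point of this split form.

Now fix the degrees of the $L_{c,j}$ and the coordinate flags, and let $p$ and the maps (2.3) vary. Let $I_{c,j}$ be the set of those $i$ for which $L_{c,j-1}$ precedes $L_{c,j}$ in the $i$-th flag. The maps (2.3) that satisfy the residue conditions are those of the form
$$\frac{g(z)\,dz}{\prod_{i\in I_{c,j}}(z-p_i)},\qquad \deg g\le \deg L_{c,j-1}-\deg L_{c,j}+|I_{c,j}|-2.$$
Requiring the $p_i$ to be distinct and every $g$ to be nonzero defines a nonempty open subset of an affine space over $\mathbf Q$. It maps to $\mathcal S_{\mathbf Q}$, it is geometrically connected, and it has rational points. Its complex points include the split point found above. This proves the lemma. ∎

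**Proposition 2.3.**

1. *For every algebraically closed field $k$, the set $U_k$ is nonempty.*
2. *Real points are Zariski dense in every irreducible component of $W_{\mathbf C}$.*

*Proof.* Let $\mathcal S^\circ\subseteq\mathcal S$ be the open substack on which $E$ is trivial and $r\ge2$. Let $S\to\mathcal S^\circ$ be the $\mathrm{GL}_n$-torsor of trivializations $E\cong V\otimes\mathcal O$. It is an algebraic space, and by Lemma 2.1 the space $S_k$ is smooth of pure dimension
$$m+m\binom n2=\dim B_k.$$
A nonzero nilpotent Higgs field, together with the filtration by the kernels of its powers, is a point of $S$. Conversely, the field at every point of $S$ is nonzero and nilpotent. Hence $W(k)$ is the image of $S(k)$ in $B(k)$.

For (1) we may assume that $k$ is uncountable. Scaling $\varphi$ gives a free action of $\mathbf G_m$ on $S_k$ that preserves the fibres over $B_k$. So the image of each component of $S_k$ has dimension less than $\dim B_k$. There are only countably many components, and therefore $W_k\ne B_k$.

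For (2), countability shows that each irreducible component of $W_{\mathbf C}$ is the closure of the image of a component $Z$ of $S_{\mathbf C}$. It suffices to prove that real points are dense in $Z$.

Let $\mathcal Z$ be the component of $\mathcal S_{\mathbf C}$ under $Z$. By Lemmas 2.1 and 2.2, it is smooth, irreducible and defined over $\mathbf R$, and it has a real point. This point lifts to a real point of a connected smooth chart $T\to\mathcal Z$ defined over $\mathbf R$ [LM, Théorème 6.3]. By the implicit function theorem, $T(\mathbf R)$ is Zariski dense in $T$.

The space $T\times_{\mathcal Z}Z$ is a $\mathrm{GL}_n$-torsor over a nonempty open subset of $T$, so it is Zariski locally trivial. Its real points are therefore dense. Since it dominates $Z$, the same holds for $Z$. ∎

## 3. Generation by involutions

By Propositions 1.3 and 2.3, the solutions form a finite étale cover of the integral scheme $U$, and $U$ surjects onto $\mathrm{Spec}\,\mathbf Z$. Let $\widetilde U\to U$ be its Galois closure, and let $L$ be the function field of $\widetilde U$. This is the field in Theorem 0.1.

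*Proof of Theorem 0.1(1).* Let $k_0$ be the algebraic closure of $\mathbf Q$ in $L$. It is a finite Galois extension of $\mathbf Q$. The scheme $\widetilde U$ is smooth over $\mathbf Z$, hence normal, so it maps to $\mathrm{Spec}\,\mathcal O_{k_0}$.

For every prime $\ell$, the fibre of $\widetilde U$ over $\ell$ is nonempty and reduced. Thus $\ell$ is a uniformizer in the local ring of $\widetilde U$ at a generic point of this fibre. The prime of $k_0$ under that point is therefore unramified over $\ell$. As $k_0/\mathbf Q$ is Galois, it is unramified at every prime. Minkowski's theorem gives $k_0=\mathbf Q$.

It follows that $\widetilde U_{\mathbf C}$ is connected and that the Galois group of $\widetilde U\to U$ is $\mathcal G$. Let $y\in\widetilde U(\mathbf C)$ lie over a real point of $U$. Its complex conjugate $\bar y$ lies in the same fibre, so $\bar y=c_y\,y$ for a unique $c_y\in\mathcal G$. The action of $\mathcal G$ commutes with conjugation, so
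$$c_y^2=1,\qquad c_{gy}=g\,c_y\,g^{-1}.$$
The point $y$ determines an ordering of the solutions of the real instance, and $c_y$ is the permutation that complex conjugation induces on them. ∎

Put $\overline B=\mathbf A^m\times\mathrm{Fl}^m$ and $\Delta=\overline B_{\mathbf C}\setminus U_{\mathbf C}$. Each divisorial component of $\Delta$ is either a diagonal $p_i=p_j$ or the closure of a component of $W_{\mathbf C}$. By Proposition 2.3, each contains a real point at which $\Delta$ is smooth.

Through such a point we choose a small holomorphic disc $\mathbf D$ that is transverse to $\Delta$, meets $\Delta$ only at its centre, and is stable under conjugation. We take a coordinate $t$ on $\mathbf D$ in which conjugation is $t\mapsto\bar t$. Since $\overline B(\mathbf C)$ is simply connected, the loops in the punctured discs $\mathbf D^*$, one for each divisorial component, generate $\pi_1(U(\mathbf C))$ as a normal subgroup.

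**Lemma 3.1.** *Let $\mathbf D'\to\mathbf D^*$ be a connected cover of degree $e$, and let $\sigma$ be an involution of $\mathbf D'$ that covers $t\mapsto\bar t$. The preimage of the real axis consists of $2e$ rays, and the fixed set of $\sigma$ consists of exactly two of them.*

*Proof.* The cover is given by $t=s^e$. The lifts of $t\mapsto\bar t$ are the maps $s\mapsto\zeta\bar s$ with $\zeta^e=1$. Each of them is the reflection in a real line through the origin. ∎

*Proof of Theorem 0.1(2).* Let $H\subseteq\mathcal G$ be the subgroup generated by all the $c_y$. It is normal. The quotient $U'=\widetilde U/H$ is a Galois cover of $U$ with group $\mathcal G/H$, and $U'(\mathbf C)$ is connected. By the definition of $H$, every complex point of $U'$ over a real point of $U$ is fixed by conjugation.

Let $\mathbf D'$ be a connected component of the restriction of $U'$ to one of the punctured discs $\mathbf D^*$, and let $e$ be its degree. Conjugation fixes every point of $\mathbf D'$ over the real axis. In particular it preserves $\mathbf D'$, and Lemma 3.1 gives $2e=2$.

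So each of the chosen loops acts trivially on $U'$. These loops normally generate the fundamental group, and hence the cover $U'(\mathbf C)\to U(\mathbf C)$ is trivial. Being connected, it has degree one. Therefore $H=\mathcal G$. ∎

*Proof of Corollary 0.2.* A quotient of a group generated by involutions is again generated by involutions. If it is abelian, it has exponent at most $2$. A group of odd order has no involutions. The groups $A_4$ and $\mathrm{AGL}_1(\mathbf F_q)$, for $q\ge4$, have cyclic quotients of order at least $3$. A generalized quaternion group has only one involution, and so does $\mathrm{SL}_2(\mathbf F_q)$ for odd $q$. ∎

*Proof of Corollary 0.3.* The scheme $\mathrm{Mor}_d(\mathbf P^1,X)_{\mathbf C}$ is irreducible [Th, KP], and hence so is $Y_{\mathbf C}$. Thus $\mathcal G$ is a transitive subgroup of $S_3$. It is not cyclic by Corollary 0.2, so it is $S_3$.

The chosen loops normally generate $\mathcal G$, so one of them acts as a transposition. Over the corresponding punctured disc, $Y$ is the disjoint union of a cover of degree one and a connected cover of degree two. Conjugation preserves both. By Lemma 3.1, it fixes a point of the double cover over some real $t$. It then fixes all three solutions over that $t$. ∎

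## References

[AO] D. Abramovich and F. Oort, Stable maps and Hurwitz schemes in mixed characteristics, *Contemp. Math.* 276 (2001).

[BMS] C. Brooks, A. Martín del Campo and F. Sottile, Galois groups of Schubert problems of lines are at least alternating, *Trans. Amer. Math. Soc.* 367 (2015).

[Ha] J. Harris, Galois groups of enumerative problems, *Duke Math. J.* 46 (1979).

[HY] R. Hodges and H. Yin, The weight of three flags, arXiv:2612.45309.

[KP] B. Kim and R. Pandharipande, The connectedness of the moduli space of maps to homogeneous spaces, in *Symplectic Geometry and Mirror Symmetry*, World Scientific, 2001.

[KS] M. Kummer and E. Shamovich, Real fibered morphisms and Ulrich sheaves, *J. Algebraic Geom.* 29 (2020).

[La] G. Laumon, Un analogue global du cône nilpotent, *Duke Math. J.* 57 (1988).

[LM] G. Laumon and L. Moret-Bailly, *Champs algébriques*, Springer, 2000.

[LT] J. Li and G. Tian, The quantum cohomology of homogeneous varieties, *J. Algebraic Geom.* 6 (1997).

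[MSW] A. Martín del Campo, F. Sottile and R. Williams, Classification of Schubert Galois groups in Gr(4,9), *Arnold Math. J.* 9 (2023).

[RSSS] J. Ruffo, Y. Sivan, E. Soprunova and F. Sottile, Experimentation and conjectures in the real Schubert calculus for flag manifolds, *Experiment. Math.* 15 (2006).

[SW] F. Sottile and J. White, Double transitivity of Galois groups in Schubert calculus of Grassmannians, *Algebr. Geom.* 2 (2015).

[SY] F. Sottile and T. Yahl, Galois groups in enumerative geometry and applications, arXiv:2108.07905.

[Th] J. F. Thomsen, Irreducibility of $\overline M_{0,n}(G/P,\beta)$, *Internat. J. Math.* 9 (1998).

[Va] R. Vakil, Schubert induction, *Ann. of Math.* 164 (2006).
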